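\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A sharp criterion for relaxation in elapsed-time neuron networks with transmission delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

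\begin{document}
\maketitle

\begin{abstract}
We consider networks of neuron populations structured by the time since the last discharge, in which the synaptic input shifts the refractory period. Transmission is delayed and the connections have arbitrary strength. We prove that all solutions converge to a unique steady state if the Fourier transform of the synaptic kernel has nonpositive imaginary part at positive frequencies. Convergence is exponential for Lipschitz, strictly increasing firing rates. For finitely many reciprocally connected populations the condition is also necessary: every kernel which violates it, however weak, produces periodic solutions for suitable firing rates. In particular, a population with inhibitory exponential, alpha or bi-exponential synapses always desynchronises, while any latency can make it oscillate. We also obtain global convergence for a model with Hebbian learning of any strength. The main tool is an identity relating the entropy of the age distribution to the work done by the synapses.
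\end{abstract}

\tableofcontents

\section{Introduction}

A basic question about a large network of neurons is whether it settles into asynchronous firing or sustains a rhythm. The elapsed-time model of \citet{PPS10,PPS13}, which is close to the population equations of \citet{Ge}, was designed to study this question. It describes each neuron by the time $s$ since its last discharge, and it arises as the mean-field limit of age-dependent Hawkes processes \citep{Ch}. Weakly connected networks are known to desynchronise. Our aim is to decide which connections and delays force desynchronisation \emph{whatever their strength}.

We label the populations by the points $x$ of a finite measure space $\Omega$. This is $\{1,\dots,d\}$ with the counting measure for a network of $d$ populations, or a bounded domain for a neural field. The age distribution $n(t,\cdot,x)$ of each population is a probability measure on $[0,\infty)$ which solves
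\begin{equation}\label{eq:model}
\begin{cases}
\partial_t n+\partial_s n+f_x\big(s-\sigma(t,x)\big)\,n=0, & t,s>0,\\[2pt]
N(t,x):=n(t,0,x)=\displaystyle\int_0^\infty f_x\big(s-\sigma(t,x)\big)\,n(t,s,x)\dd s, & t\geq0,\\[2pt]
n(0,s,x)=n_0(s,x).
\end{cases}
\end{equation}
Here $N$ is the activity and $\sigma$ is the \emph{threshold}. The choice $f=\mathbf 1_{(0,\infty)}$ is the firing rate of \citet{PPS10,PPS13}, with refractory period $\sigma$; a general $f$ allows for gradual recovery. The threshold responds to the activity through
\begin{equation}\label{eq:syn}
\sigma(t)=b+WN(t)+\int_0^\infty\alpha(h)N(t-h)\dd h .
\end{equation}
The function $b=b(x)$ is an external input. The operators $W$ and $\alpha(h)$ act on functions of $x$ and describe instantaneous and delayed connections. Positive weights lengthen the refractory period and are \emph{inhibitory}; negative weights are \emph{excitatory}.

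Most convergence results for elapsed-time models are perturbative. Weak nonlinearities were treated by entropy methods in \citet{PPS10,PPS13}, by spectral analysis in \citet{MW} and \citet{MQW}, and by Doeblin's theorem in \citet{CY}. The last paper, which is our starting point, leaves aside both large connectivity and delays. Delays were included by \citet{CCT1}, still for weak interactions, and a criterion for linear stability with a discrete delay is given in \citet{CCT2}. Outside the perturbative regime, \citet{TCPS} studied rates with a fixed refractory period, and \citet{PRS} proved convergence for general inhibitory rates of any strength. Both convergence results require instantaneous transmission. This is a real restriction, since \citet{PRS} also show that strong inhibition produces oscillations in the limit of a long delay.

We do not compare \eqref{eq:model} with a linear equation. Instead we use the following identity, valid for each population and any motion of the threshold. If $H'=f$, then
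\begin{equation}\label{eq:formal}
\ddt\int_0^\infty n\,\big(\log n+H(s-\sigma)\big)\dd s=-D-N\dot\sigma,
\qquad D\geq0 .
\end{equation}
One may think of the threshold as a piston and of $N$ as the pressure on it. A rhythm which dissipates entropy can only persist if the synapses keep supplying the work $-\int N\dot\sigma\dd t$. Whether they can do so is a property of \eqref{eq:syn} alone, and it is unchanged when all connections are multiplied by a positive number.

\medskip
We now state our assumptions. The map $x\mapsto f_x$ is measurable and takes finitely many values, and each $f=f_x$ satisfies
\begin{equation}\label{f1}
f\colon\R\to[0,\infty)\ \text{ is bounded, nondecreasing, left-continuous, and } f\not\equiv0 .
\end{equation}
We put $p_{\max}:=\max_x\sup f_x$ and $p_{\min}:=\frac12\min_x\sup f_x$. For exponential rates we also ask that
\begin{equation}\label{f2}
f\ \text{ is Lipschitz and does not attain its supremum,}
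\end{equation}
which holds for the Lipschitz, strictly increasing rates considered in \citet{CY}. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product (linear in its first argument) and norm of $L^2(\Omega)$, and identify a bounded measurable real kernel on $\Omega^2$ with its integral operator. We assume that $b$ is bounded and measurable, and that
\begin{equation}\label{k1}
\begin{gathered}
W \text{ is a bounded, symmetric, positive semidefinite kernel (possibly $0$)},\\
\alpha(t)=\sum_{l=1}^{l_0}\mu_l([0,t])\,J_l ,
\end{gathered}
\end{equation}
where the $J_l$ are bounded kernels and the $\mu_l$ are signed measures on $[0,\infty)$ of total mass zero, with $\int e^{\kappa t}\dd|\mu_l|<\infty$ for some $\kappa>0$. For finite $\Omega$, this says that the entries of the matrix $\alpha$ have bounded variation and decay exponentially, together with their variation. Some condition on $W$ is needed, because strong instantaneous excitation can make elapsed-time models ill-posed \citep{CY}.

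The \emph{initial data} are probability measures $n_0(\cdot,x)$, measurable in $x$, and a measurable history $N(t,x)\in[0,p_{\max}]$ for $t<0$. If some $f_x$ is not Lipschitz we require $n_0$ to be a bounded function. Finally we set $\hat\alpha(\omega):=\int_0^\infty e^{-i\omega t}\alpha(t)\dd t$. Our criterion is
\begin{equation}\label{NI}
\im\langle\hat\alpha(\omega)z,z\rangle\leq0
\qquad\text{for all }\omega>0,\ z\in L^2(\Omega;\mathbb C).
\end{equation}

\begin{thm}\label{thm:main}
Assume \eqref{f1}, \eqref{k1} and \eqref{NI}. Then \eqref{eq:model}--\eqref{eq:syn} has a unique stationary solution $(n_*,N_*)$. For all initial data there is a unique global solution, and
\begin{equation}\label{eq:conv}
\int_\Omega\|n(t,\cdot,x)-n_*(\cdot,x)\|_{\TV}\dd x+\|N(t)-N_*\|\longrightarrow0
\qquad\text{as }t\to\infty .
\end{equation}
If \eqref{f2} also holds, the left-hand side is at most $Ce^{-\lambda t}$, with $C,\lambda>0$ independent of the initial data.
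\end{thm}

In the converse we also allow discrete delays. Let $\Omega=\{1,\dots,d\}$, let $A$ be a $d\times d$ matrix of finite signed measures on $[0,\infty)$, and replace \eqref{eq:syn} by
\begin{equation}\label{eq:synA}
\sigma(t)=b+\int_{[0,\infty)}A(\mathrm dh)\,N(t-h).
\end{equation}
We write $\hat A(\omega):=\int e^{-i\omega h}A(\mathrm dh)$.

\begin{thm}\label{thm:per}
\begin{enumerate}
\item[(i)] Suppose that for some $\omega>0$ the matrix $\hat A(\omega)$ is symmetric or normal, and that $\im\langle\hat A(\omega)z,z\rangle>0$ for some $z\in\mathbb C^d$. Then there are $b\in\R^d$ and smooth Lipschitz rates $f_1,\dots,f_d$ satisfying \eqref{f1} for which \eqref{eq:model}, \eqref{eq:synA} has a classical time-periodic solution with nonconstant activity. If $d=1$ the rate also satisfies \eqref{f2}.
\item[(ii)] Suppose that $d=1$ and that $A$ is not a multiple of $\delta_0$. Then such a solution exists for some $b$ if $f(s-\sigma)$ is replaced by a suitable smooth, bounded, Lipschitz rate $p(\sigma,s)$, nondecreasing in $s$ and nonincreasing in $\sigma$.
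\end{enumerate}
\end{thm}

Taking $A=W\delta_0+\alpha(t)\dd t$, the two theorems give a characterisation.

\begin{cor}\label{cor:iff}
Let $\Omega$ be finite, assume \eqref{k1}, and let the matrices $\alpha(t)$ be symmetric. The following are equivalent:
\begin{enumerate}
\item[(a)] condition \eqref{NI} holds;
\item[(b)] for all $b$ and all rates satisfying \eqref{f1}, every solution converges to a stationary solution;
\item[(c)] for all $b$ and all rates satisfying \eqref{f1}, every periodic solution has constant activity.
\end{enumerate}
\end{cor}

\begin{rem}\label{rem:ex}
For one population \eqref{NI} reads $\int_0^\infty\alpha(t)\sin\omega t\dd t\geq0$ for all $\omega>0$. It holds for every nonincreasing $\alpha\geq0$. It also holds for the three usual models of an inhibitory synapse,
\[
Je^{-t/\tau},\qquad Jte^{-t/\tau},\qquad J(e^{-t/\tau_1}-e^{-t/\tau_2})\qquad(J>0,\ \tau_1>\tau_2),
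\]
since $\arg\hat\alpha\in(-\pi,0)$ for each of them. It fails for every nonzero excitatory kernel (at small $\omega$), for $Jt^2e^{-t/\tau}$ (at $\omega\tau>\sqrt3$), and for every nonzero kernel with a latency, that is, vanishing near $t=0$ (Remark \ref{rem:latency}). For a network, \eqref{NI} holds if $\alpha$ is a sum of scalar kernels satisfying \eqref{NI} multiplied by symmetric positive semidefinite connectivities, whose individual weights may have either sign.
\end{rem}

Our proof of convergence does not need the synapses to be linear. Two further cases are the following.

\begin{thm}\label{thm:nonlin}
Assume \eqref{f1}. The conclusions of Theorem \ref{thm:main} remain true if \eqref{eq:syn} is replaced by either of these laws.
\begin{enumerate}
\item[(a)] There is one population, and
\[
\sigma=\Sigma(X),\qquad \tau\dot X+X=N,\qquad X(0)\in[0,p_{\max}],
\]
with any $\tau>0$ and any nondecreasing Lipschitz function $\Sigma$.
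\item[(b)] The weights follow Hebb's rule,
\[
\sigma(t)=b+W(t)N(t),\qquad\partial_tW(t,x,y)=-W(t,x,y)+\gamma N(t,x)N(t,y),
\]
with any $\gamma>0$ and any bounded, symmetric, positive semidefinite $W(0)$. In this case $C$ and $\lambda$ also depend on $\|W(0)\|_\infty$.
\end{enumerate}
\end{thm}

Case (a) contains the inhibitory version of the model of \citet{PPS10} with an exponential delay kernel. Case (b) is the Hebbian model of \citet{TS}, for rates of the form $f(s-\sigma)$; they prove convergence for weak interconnections and study stronger ones numerically.

\medskip
The closest rigorous result is that of \citet{PRS}. Their class of rates is larger than ours, but Theorem \ref{thm:per}(ii) shows that convergence for all inhibitory rates survives no delay kernel at all. Some structure in the rate, such as the form $f(s-\sigma)$, is therefore unavoidable. To our knowledge, Theorems \ref{thm:main} and \ref{thm:nonlin} are the first global convergence results for elapsed-time networks which allow delays and need no smallness of the nonlinearity. The role of the synaptic phase lag is familiar from linear stability computations in neuroscience \citep{Ge,BW}. Corollary \ref{cor:iff} makes a condition of this kind global and nonlinear.

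Several ideas used here have precedents. Relative entropies for linear renewal equations are developed in \citet{MMP}, and \citet{AKKR} use the logarithmic entropy, with a fixed hazard rate, for age-structured equations of queueing theory. Identity \eqref{eq:formal} is in the spirit of the second law for driven steady states of \citet{HS}. Condition \eqref{NI} defines the counterclockwise, or negative imaginary, systems of control theory \citep{An,LP}, where feedback loops of two such systems are studied by adding their storage functions. An energy for Hebbian rate networks appears in \citet{DH}. Our periodic solutions come from a Lyapunov--Schmidt reduction for the response to a periodic input, an approach used by \citet{CTV} for a voltage-structured model.

We point out the limits of these results. The periodic solutions have small amplitude, the rates producing them depend on $A$, and we do not study their stability. We also do not treat the model with fatigue considered in \citet{CY}.

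\medskip
Section \ref{sec:entropy} contains the entropy identity and two lower bounds for its dissipation. In Section \ref{sec:passive} we study well-posedness, stationary solutions and asymptotic behaviour for a class of synaptic laws, and deduce Theorems \ref{thm:main} and \ref{thm:nonlin}. Theorem \ref{thm:per} is proved in Section \ref{sec:per}.

\section{Entropy and work}\label{sec:entropy}

In this section we fix one function $f$ satisfying \eqref{f1}. For $a\in\R$ let
\[
H(y):=\int_0^yf,\qquad Z(a):=\int_0^\infty e^{-H(s-a)}\dd s,\qquad
\pi_a(s):=\frac{e^{-H(s-a)}}{Z(a)},\qquad\Phi(a):=\pi_a(0).
\]
Thus $\pi_a$ is the stationary age distribution for the constant threshold $a$, and its activity is $\Phi(a)=\int f(s-a)\pi_a(s)\dd s\in[f(-a),p_{\max}]$. We have $(\log Z)'=\Phi$ and $\partial_a\pi_a=(f(s-a)-\Phi(a))\pi_a$, so that
\begin{equation}\label{eq:Phi}
-p_{\max}^2\leq\Phi'\leq0,\qquad\|\pi_a-\pi_{a'}\|_{L^1}\leq p_{\max}|a-a'|.
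\end{equation}

\subsection{The entropy balance}

Measure solutions may have infinite entropy. We therefore work with the density generated by a prescribed past, which will differ from the solution by an exponentially small error.

\begin{dfn}
Fix $\Lambda\geq1$. A pair of functions $N,\sigma\colon\R\to\R$ is \emph{admissible} if both are $\Lambda$-Lipschitz, $1/\Lambda\leq N\leq\Lambda$ and $|\sigma|\leq\Lambda$. For such a pair we set
\begin{gather*}
u(t,s):=N(t-s)\exp\Big(-\int_0^sf\big(s-h-\sigma(t-h)\big)\dd h\Big),\\
w(t,s):=\log u(t,s)+H(s-\sigma(t)),\qquad c(t):=w(t,0)=\log N(t)+H(-\sigma(t)),
\end{gather*}
and we define the following functions of $t$:
\begin{align*}
M&:=\int_0^\infty u\dd s, & D&:=\int_0^\infty f(s-\sigma)\,u\,\big(e^{c-w}-1-(c-w)\big)\dd s,\\
E&:=\int_0^\infty uw\dd s, & \varrho^2&:=\int_0^\infty\pi_\sigma\,|w-c|^2\dd s .
\end{align*}
\end{dfn}

Constants in this section depend only on $f$ and $\Lambda$. Since $f$ is monotone, the integral in the definition of $u$ lies between $H(s-\Lambda)-H(-\Lambda)$ and $H(s+\Lambda)-H(\Lambda)$. It thus differs from $H(s-\sigma(t))$ by a bounded amount. Consequently
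\begin{equation}\label{eq:bounds}
|w|\leq C,\qquad u+\pi_\sigma\leq Ce^{-p_{\min}s},\qquad
D\geq\frac1C\int_0^\infty (fe^{-H})(s-\sigma)\,|w-c|^2\dd s .
\end{equation}

\begin{prp}\label{prp:H}
For an admissible pair, $M$ and $E$ are Lipschitz, and for almost all $t$
\begin{equation}\label{eq:H}
\dot M=N-\int_0^\infty f(s-\sigma)u\dd s,\qquad
\dot E+D=-N\dot\sigma+(1+c+\dot\sigma)\dot M .
\end{equation}
\end{prp}

\begin{proof}
On each characteristic $t-s=\text{const}$ the functions $u$ and $w$ are Lipschitz. With $f=f(s-\sigma(t))$, they satisfy almost everywhere
\begin{equation}\label{eq:char}
(\partial_t+\partial_s)u=-fu,\qquad(\partial_t+\partial_s)w=-f+(1-\dot\sigma)f=-\dot\sigma f .
\end{equation}
The chain rule is valid also when $f$ has jumps, because $1-\dot\sigma=0$ almost everywhere on the set where $s-\sigma(t)$ is one of the countably many jump points. Put $\tilde N:=\int fu\dd s$. Integrating \eqref{eq:char} over all characteristics, by \eqref{eq:bounds} and Fubini's theorem, gives
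\[
\dot M=N-\tilde N,\qquad\dot E=Nc-\int fuw\dd s-\dot\sigma\tilde N .
\]
Also $\int fue^{c-w}\dd s=e^c\int fe^{-H(s-\sigma)}\dd s=e^{c-H(-\sigma)}=N$, so that
\[
D=N-\tilde N-c\tilde N+\int fuw\dd s .
\]
Adding the expressions for $\dot E$ and $D$ proves \eqref{eq:H}.
\end{proof}

The quantity $\varrho$ measures the distance to equilibrium at the current threshold.

\begin{lem}\label{lem:rho}
For an admissible pair,
\begin{gather*}
|N-\Phi(\sigma)|+\|u-\pi_\sigma\|_{L^1}\leq C\big(\varrho+|M-1|\big),\\
-C|M-1|\leq E+\log Z(\sigma)\leq C\big(\varrho^2+|M-1|\big).
\end{gather*}
\end{lem}

\begin{proof}
We have $u=\pi_\sigma e^q$, where $q:=w+\log Z(\sigma)=w-c+\log(N/\Phi(\sigma))$ is bounded. The identity $M=(N/\Phi(\sigma))\int\pi_\sigma e^{w-c}\dd s$ gives $|N/\Phi(\sigma)-1|\leq C(\varrho+|M-1|)$. The same bound then holds for the norm of $q$ in $L^2(\pi_\sigma)$, and the first claim follows. The second follows from
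\[
E+\log Z(\sigma)=\int\pi_\sigma\,(qe^q-e^q+1)\dd s+(M-1)\big(1-\log Z(\sigma)\big),
\]
since $0\leq qe^q-e^q+1\leq Cq^2$.
\end{proof}

\subsection{Finite dissipation}

The dissipation only sees the neurons which are able to fire. It nevertheless controls the whole population.

\begin{prp}\label{prp:finite}
If an admissible pair satisfies $\int_0^\infty D\dd t<\infty$, then $\varrho(t)\to0$ and $N(t)-N(t-h)\to0$ as $t\to\infty$, for every $h\geq0$.
\end{prp}

\begin{proof}
\emph{Step 1: compactness.} Given $t_k\to\infty$, a subsequence of the translates $(N_k,\sigma_k):=(N,\sigma)(t_k+\cdot)$ converges locally uniformly to an admissible pair $(N_\infty,\sigma_\infty)$. By monotonicity,
\begin{equation}\label{eq:BV}
\int_\R|f(y-a)-f(y-a')|\dd y\leq p_{\max}|a-a'| .
\end{equation}
So for each $t$ and $S$ the exponents in the definitions of $u_k(t,\cdot)$ and $u_\infty(t,\cdot)$ differ in $L^1(0,S)$ by at most $p_{\max}\int_0^S|\sigma_k-\sigma_\infty|(t-h)\dd h$. By \eqref{eq:bounds} and dominated convergence, $D_k(t)\to D_\infty(t)$ and $\varrho_k(t)\to\varrho_\infty(t)$. By Fatou's lemma $D_\infty=0$ almost everywhere. It is therefore enough to prove that an admissible pair with $D=0$ almost everywhere has $N$ constant and $w\equiv c$.

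\emph{Step 2: reduction to the threshold.} Let
\[
y_0:=\inf\{y:f(y)>0\},\qquad y_1:=\sup\{y:f(y)<\sup f\}.
\]
The functions $u$, $w-c$ and $D$ depend on $\sigma$ only through the rates $f(s-\sigma(t))$, $s>0$. We may thus replace $\sigma$ by $0$ if $f$ is constant, and by $\max\{\sigma,-y_1\}$ otherwise. Since $D=0$, we have $w(t,s)=c(t)$ almost everywhere in the open set $\mathcal A:=\{(t,s):s>0,\ s-\sigma(t)>y_0\}$. Differentiating along almost every characteristic and using \eqref{eq:char},
\begin{equation}\label{eq:cdot}
\dot c(t)=-\dot\sigma(t)f(s-\sigma(t))\qquad\text{almost everywhere in }\mathcal A .
\end{equation}
It suffices to show that $\sigma$ is constant. Indeed $c$ and $N$ are then constant, and $w\equiv c$ by \eqref{eq:char}. This settles the case of constant $f$.

If $y_0<y_1$, then $f$ is not almost everywhere constant on $(\max\{-\sigma(t),y_0\},\infty)$ when $\sigma(t)>-y_1$. By \eqref{eq:cdot}, $\dot\sigma=0$ at almost all such times. Also $\dot\sigma=0$ almost everywhere on $\{\sigma=-y_1\}$. Hence $\sigma$ is constant.

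\emph{Step 3: step rates.} In the remaining case we may assume, after a translation, that $f=p\mathbf 1_{(0,\infty)}$ and $\sigma\geq0$. Then $c=\log N$, and \eqref{eq:cdot} gives $N=N_0e^{-p\sigma}$ for a constant $N_0$. The identity $w=c$ becomes $u=N_0e^{-ps}$ in $\mathcal A$. On the other hand, by definition,
\[
u(r+s,s)=N_0e^{-p\sigma(r)}e^{-p(s-m_r(s))},\qquad
m_r(s):=\big|\{s'\in(0,s):s'\leq\sigma(r+s')\}\big| .
\]
Hence, for almost every $r$, we have $m_r(s)=\sigma(r)$ whenever $s>\sigma(r+s)$. Let $s_1$ be the infimum of these $s$. By continuity $s_1=\sigma(r+s_1)$ and $s_1=m_r(s_1)=\sigma(r)$. So
\[
\sigma(r+\sigma(r))=\sigma(r)
\]
for almost every $r$, and then for all $r$. The map $\varphi(r):=r+\sigma(r)$ has the left inverse $t\mapsto t-\sigma(t)$, and $\varphi(r)-r$ is bounded. It is therefore an increasing homeomorphism of $\R$. Its iterates $\varphi^k(r)=r+k\sigma(r)$ are increasing for all $k\in\Z$, which forces $\sigma$ to be constant.
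\end{proof}

\subsection{A quantitative lower bound}

Under \eqref{f2} no compactness is needed. We write
\[
\Delta_h(t):=|N(t)-N(t-h)|+|\sigma(t)-\sigma(t-h)| .
\]

\begin{prp}\label{prp:coer}
Assume \eqref{f2}. For an admissible pair, all $t$ and all $h\in[0,1]$,
\begin{equation}\label{eq:coer}
\Delta_h(t)\leq C\Big(\sqrt{D(t)}+\sqrt{D(t-h)}+\int_0^1\sqrt{D(t-r)}\dd r\Big).
\end{equation}
Moreover, for $0<\kappa<p_{\min}$,
\begin{equation}\label{eq:rhoosc}
\varrho(t)^2\leq C_\kappa\int_0^\infty e^{-\kappa h}\Delta_h(t)^2\dd h .
\end{equation}
\end{prp}

\begin{proof}
Fix $t$ and put $g(h):=\sigma(t-h)-\sigma(t)$, so that $|g|\leq2\Lambda$. For $y\geq\Lambda$ let $s:=y+h+\sigma(t)\geq h$. Since $f$ is Lipschitz,
\[
\log\frac{u(t,s)}{u(t-h,s-h)}=-\int_0^hf\big(y+h-r-g(r)\big)\dd r
=H(y)-H(y+h)+O\Big(\int_0^h|g|\Big).
\]
Therefore
\begin{equation}\label{eq:wdiff}
w(t,s)-w(t-h,s-h)=\int_{y-g(h)}^yf+O\Big(\int_0^h|g|\Big).
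\end{equation}
Choose $y'\geq\Lambda$ with $f(y'-2\Lambda)>0$. By \eqref{f2} there is $y''$ such that
\[
\eta:=f(y''-2\Lambda)-f(y'+1+2\Lambda)>0 .
\]
We average \eqref{eq:wdiff} over $y\in[y',y'+1]$, and then over $y\in[y'',y''+1]$. The weight $fe^{-H}$ is bounded below on $[y'-2\Lambda,y''+2+2\Lambda]$. So by \eqref{eq:bounds} the averages of $w(t,s)$ and $w(t-h,s-h)$ differ from $c(t)$ and $c(t-h)$ by at most $C\sqrt{D(t)}$ and $C\sqrt{D(t-h)}$. We obtain
\[
|c(t)-c(t-h)-m\,g(h)|\leq C\Big(\sqrt{D(t)}+\sqrt{D(t-h)}+\int_0^h|g|\Big)
\]
for two numbers $m\in[0,p_{\max}]$ which differ by at least $\eta$. Hence $|g(h)|$ and $|c(t)-c(t-h)|$ are both bounded by a multiple of the right-hand side. Gronwall's lemma in $h$ and the relation $\log N=c-H(-\sigma)$ give \eqref{eq:coer}.

For \eqref{eq:rhoosc}, note that
\[
w(t,s)-c(t)=\log\frac{N(t-s)}{N(t)}+\int_0^s\big[f(s-h-\sigma(t))-f(s-h-\sigma(t-h))\big]\dd h .
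\]
Thus $|w(t,s)-c(t)|^2\leq C\Delta_s(t)^2+Cs\int_0^s\Delta_h(t)^2\dd h$. We integrate this against $\pi_\sigma\leq Ce^{-p_{\min}s}$.
\end{proof}

\section{Networks with passive synapses}\label{sec:passive}

We treat the three synaptic laws of the introduction together. Let $\K$ be the set of measurable functions $\Omega\to[0,p_{\max}]$, with the supremum norm. We call a map $G\colon\K\to L^2(\Omega)$ \emph{monotone} if it is Lipschitz for the $L^2$ norm and $\langle G(N)-G(N'),N-N'\rangle\geq0$ for all $N,N'\in\K$.

\begin{dfn}\label{dfn:passive}
A \emph{passive synaptic law} assigns to each $N\in\mathcal C([0,\infty),\K)$ a threshold
\[
\sigma(t)=W(t)N(t)+B(t),
\]
where the positive semidefinite kernel $W(t)$ and the function $B(t)$ may depend on $N$. We require that, for some constants $C,\kappa>0$:
\begin{enumerate}
\item[(S1)] $W$ and $B$ are bounded by $C$ and $C$-Lipschitz in $t$, in the supremum norm. If $\tilde W,\tilde B$ correspond to $\tilde N$, then
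\[
\|W(t)-\tilde W(t)\|_\infty+\|B(t)-\tilde B(t)\|_\infty\leq C\int_0^t\|N(r)-\tilde N(r)\|_\infty\dd r .
\]
\item[(S2)] There is a monotone map $G$, independent of $N$, such that
\[
\|\sigma(t)-G(N(t))\|\leq Ce^{-\kappa t}+C\int_0^te^{-\kappa h}\|N(t)-N(t-h)\|\dd h .
\]
\item[(S3)] If $N$ is Lipschitz in $t$, then for all $N_*\in\K$, $\lambda\in[0,\kappa/4]$ and $T>0$,
\[
\int_0^Te^{2\lambda t}\langle N-N_*,\dot\sigma\rangle\dd t\geq-C-C\lambda\int_0^Te^{2\lambda t}\|N-N_*\|^2\dd t .
\]
\end{enumerate}
\end{dfn}

For $\lambda=0$, (S3) says that the synapses can supply only a bounded amount of work. The conditions persist when $\kappa$ is decreased, so we assume $\kappa<p_{\min}$.

\subsection{Well-posedness}

We understand \eqref{eq:model} along characteristics: for each $x$, which we omit, and each bounded Borel function $\phi$,
\begin{multline}\label{eq:mild}
\int\phi\dd n(t)=\int\phi(s+t)\,e^{-\int_0^tf(s+r-\sigma(r))\dd r}\,n_0(\mathrm ds)\\
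+\int_0^t\phi(s)\,N(t-s)\,e^{-\int_0^sf(s-h-\sigma(t-h))\dd h}\dd s .
\end{multline}
A \emph{solution} is a function $N\in\mathcal C([0,\infty),\K)$ such that $N(t)=\int f(s-\sigma(t))\,n(t,\mathrm ds)$, where $\sigma$ is given by the synaptic law and $n$ by \eqref{eq:mild}.

First let $\sigma$ be a prescribed continuous function. The condition on $N$ is then a linear Volterra equation with a bounded nonnegative kernel, so it has a unique locally bounded solution, which is nonnegative. Taking $\phi=1$ shows that mass is conserved. Hence $N\leq p_{\max}$, and the linear evolution does not increase the total variation norm.

\begin{lem}\label{lem:F}
For prescribed $\sigma$ let $F(t,a):=\int f(s-a)\,n(t,\mathrm ds)$. There is $K$, independent of $\sigma$, such that $F$ is $K$-Lipschitz in each variable and
\[
|F(t,a)-\tilde F(t,a)|\leq K\int_0^t|\sigma-\tilde\sigma|
\]
if $\tilde F$ corresponds to $\tilde\sigma$ and the same $n_0$. If $f$ is Lipschitz, $K$ does not depend on $n_0$.
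\end{lem}

\begin{proof}
We have $\int|f(s-a)-f(s-a')|\,n(t,\mathrm ds)\leq K_0|a-a'|$. This is clear if $f$ is Lipschitz. Otherwise it follows from \eqref{eq:BV}, since $n(t)\leq\max\{\|n_0\|_\infty,p_{\max}\}$ by \eqref{eq:mild}. Next, $n(t+h)$ differs from the translate of $n(t)$ by at most $2p_{\max}h$ in total variation. So $|F(t+h,a)-F(t,a-h)|\leq2p_{\max}^2h$. Finally, $n-\tilde n$ solves the linear equation with threshold $\sigma$ and source $(\tilde f-f)\tilde n+\delta_0\int(f-\tilde f)\tilde n$, where $f=f(s-\sigma)$ and $\tilde f=f(s-\tilde\sigma)$. Duhamel's formula gives $\|n(t)-\tilde n(t)\|_{\TV}\leq2K_0\int_0^t|\sigma-\tilde\sigma|$.
\end{proof}

The next lemma handles both the instantaneous coupling and the stationary problem.

\begin{lem}\label{lem:mono}
Let $F_x\colon\R\to[0,p_{\max}]$ be nonincreasing, $K$-Lipschitz and measurable in $x$, and let $G$ be monotone. Then $N=F(G(N))$ has a solution in $\K$, unique up to null sets. If $N'\in\K$ and $\sigma'\in L^2(\Omega)$, then
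\begin{equation}\label{eq:mono}
\|N'-N\|+\|\sigma'-G(N)\|\leq C\big(\|N'-F(\sigma')\|+\|\sigma'-G(N')\|\big),
\end{equation}
where $C$ depends only on $K$ and the Lipschitz constant $L$ of $G$.
\end{lem}

\begin{proof}
Consider the equation $N=F(\theta G(N)+g)$ with $\theta\geq0$ and $g\in L^2$. We have $|F_x(a)-F_x(a')|^2\leq-K(F_x(a)-F_x(a'))(a-a')$. As $G$ is monotone, solutions $N_1,N_2$ corresponding to $g_1,g_2$ satisfy
\begin{equation}\label{eq:lipg}
\|N_1-N_2\|\leq K\|g_1-g_2\| .
\end{equation}
The equation is solvable for all $g$ when $\theta=0$. If this is true for some $\theta$, with solution map $\mathcal R$, then it is true for $\theta+\epsilon$ whenever $\epsilon KL<1$, because $N\mapsto\mathcal R(g+\epsilon G(N))$ is a contraction in $L^2$. We reach $\theta=1$ in finitely many steps. For \eqref{eq:mono}, apply \eqref{eq:lipg} to $N$ and $N'':=F(\sigma')$. The latter is the solution for $g=\sigma'-G(N'')$, and $\|g\|\leq\|\sigma'-G(N')\|+L\|N'-N''\|$.
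\end{proof}

\begin{prp}\label{prp:wp}
Assume \eqref{f1} and (S1). For all initial data there is a unique global solution. The functions $N$ and $\sigma$ are bounded and Lipschitz in $t$, uniformly in $x$. If the rates are Lipschitz, these bounds do not depend on $n_0$.
\end{prp}

\begin{proof}
Given $N\in\mathcal C([0,\infty),\K)$, compute $W$, $B$ and $\sigma$ from the synaptic law, and $F_x(t,\cdot)$ from Lemma \ref{lem:F}. Define $\Psi[N](t)$ as the solution $Y\in\K$ of
\[
Y(x)=F_x\big(t,(W(t)Y)(x)+B(t,x)\big)\qquad\text{for all }x .
\]
Lemma \ref{lem:mono} provides $Y$ almost everywhere, and the equation then defines it everywhere. By \eqref{eq:mono}, a change of $(F,W,B)$ of size $\epsilon$ in the supremum norm changes $Y$ by at most $C\epsilon$ in $L^2$. Since $W$ is a bounded kernel, the equation gives the same bound in the supremum norm. By (S1) and Lemma \ref{lem:F}, $\Psi[N]$ is therefore Lipschitz in $t$ with a constant independent of $N$, and
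\[
\|\Psi[N](t)-\Psi[\tilde N](t)\|_\infty\leq C\int_0^t\|N(r)-\tilde N(r)\|_\infty\dd r .
\]
So $\Psi$ is a contraction for the norm $\sup_te^{-2Ct}\|N(t)\|_\infty$. Its fixed points are exactly the solutions.
\end{proof}

\subsection{Stationary solutions}

If $N$ and $\sigma$ are constant in time, then $\sigma=G(N)$ by (S2). Letting $t\to\infty$ in \eqref{eq:mild} shows that a stationary $n$ must be $\pi_\sigma$, so that $N=\Phi(\sigma)$. Here $\pi$ and $\Phi$ are those associated with $f_x$. By \eqref{eq:Phi} and Lemma \ref{lem:mono}, the system
\begin{equation}\label{eq:stat}
N_*=\Phi(\sigma_*),\qquad\sigma_*=G(N_*),\qquad n_*=\pi_{\sigma_*}
\end{equation}
has exactly one solution, up to null sets. For the laws in Theorems \ref{thm:main} and \ref{thm:nonlin} it is a stationary solution, with history $N_*$, with $X=N_*$, or with $W=\gamma N_*\otimes N_*$, respectively.

\subsection{Asymptotic behaviour}

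\begin{thm}\label{thm:abstract}
Assume \eqref{f1}. For a passive synaptic law, every solution satisfies \eqref{eq:conv} with $(n_*,N_*)$ given by \eqref{eq:stat}. Under \eqref{f2} the convergence is exponential, with constants independent of $n_0$.
\end{thm}

\begin{proof}
\emph{Step 1: reduction to admissible pairs.} Since $\sigma$ is bounded, there is $s_*>0$ with $f_x(s-\sigma(t,x))\geq p_{\min}$ for all $s\geq s_*$. A fraction at least $e^{-p_{\max}s_*}$ of the neurons does not fire during a time interval of length $s_*$. As in \citet{CY}, it follows that
\[
N(t,x)\geq p_{\min}e^{-p_{\max}s_*}\qquad\text{for }t\geq s_* .
\]
We now redefine $N$ and $\sigma$ for $t<s_*$ as their values at $t=s_*$. By Proposition \ref{prp:wp} this gives an admissible pair for every $x$, with a common $\Lambda$, and we use the notation of Section \ref{sec:entropy}. Note that $D=0$ for $t\leq s_*$. The redefinition changes the integral in (S2) by $O(e^{-\kappa t})$ and those in (S3) by $O(1)$.

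For $t\geq s_*$, formula \eqref{eq:mild} shows that $n(t)=u(t)$ on $[0,t-s_*)$. Both have mass at most $Ce^{-p_{\min}t}$ on $[t-s_*,\infty)$. Using the first identity in \eqref{eq:H}, we get
\begin{equation}\label{eq:err}
\|n(t)-u(t)\|_{\TV}+|M-1|+|\dot M|\leq Ce^{-\kappa t},\qquad t\geq s_* .
\end{equation}

\emph{Step 2: the basic estimates.} Let $\mathrm{dist}(t)$ be the left-hand side of \eqref{eq:conv} plus $\|\sigma(t)-\sigma_*\|$. Apply \eqref{eq:mono} with $F=\Phi$, $N'=N(t)$ and $\sigma'=\sigma(t)$. Together with Lemma \ref{lem:rho}, (S2), \eqref{eq:Phi} and \eqref{eq:err}, this gives for $t\geq s_*$
\begin{equation}\label{eq:dist}
\mathrm{dist}(t)\leq C\Big(\|\varrho(t)\|+\int_0^\infty e^{-\kappa h}\|N(t)-N(t-h)\|\dd h+e^{-\kappa t}\Big).
\end{equation}
Define
\[
\mathcal E:=\int_\Omega\big(E+\log Z(\sigma_*)+N_*(\sigma-\sigma_*)\big)\dd x,\qquad\mathcal D:=\int_\Omega D\dd x .
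\]
Since $(\log Z)'(\sigma_*)=N_*$, \eqref{eq:Phi} shows that $\log Z(\sigma_*)+N_*(\sigma-\sigma_*)-\log Z(\sigma)$ lies between $0$ and $C|\sigma-\sigma_*|^2$. By Lemma \ref{lem:rho} and Proposition \ref{prp:H}, for $t\geq s_*$,
\begin{gather}
-Ce^{-\kappa t}\leq\mathcal E\leq C\big(\|\varrho\|^2+\mathrm{dist}^2+e^{-\kappa t}\big),\label{eq:Ebound}\\
\dot{\mathcal E}+\mathcal D\leq-\langle N-N_*,\dot\sigma\rangle+Ce^{-\kappa t}.\label{eq:Edot}
\end{gather}
Multiply \eqref{eq:Edot} by $e^{2\lambda t}$, with $0\leq\lambda\leq\kappa/4$, and integrate over $[s_*,T]$. By \eqref{eq:Ebound} and (S3),
\begin{equation}\label{eq:key}
I:=\int_{s_*}^Te^{2\lambda t}\mathcal D\dd t\leq C+C\lambda\int_{s_*}^Te^{2\lambda t}\big(\|\varrho\|^2+\mathrm{dist}^2\big)\dd t .
\end{equation}
Here and below $C$ does not depend on $\lambda$ or $T$.

\emph{Step 3: convergence.} For $\lambda=0$, \eqref{eq:key} shows that $\int_0^\infty D(t,x)\dd t<\infty$ for almost every $x$. By Proposition \ref{prp:finite} and dominated convergence, the right-hand side of \eqref{eq:dist} tends to $0$.

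\emph{Step 4: the exponential rate.} Assume \eqref{f2} and put
\[
V(t):=\int_0^\infty e^{-\kappa h}\|\Delta_h(t)\|^2\dd h .
\]
By \eqref{eq:rhoosc} and \eqref{eq:dist},
\begin{equation}\label{eq:V}
\|\varrho(t)\|^2+\mathrm{dist}(t)^2\leq C\big(V(t)+e^{-2\kappa t}\big).
\end{equation}
Let $[g]^2:=\int_{-\infty}^Te^{2\lambda t}\|g(t)\|^2\dd t$, so that $[g(\cdot-h)]\leq e^{\lambda h}[g]$ for $h\geq0$. By \eqref{eq:coer} and Minkowski's inequality, $[\Delta_h]\leq C\sqrt I$ for $h\leq1$. Splitting a longer lag into steps of length at most $1$ gives $[\Delta_h]\leq C(1+h)e^{\lambda h}\sqrt I$ for all $h\geq0$. As $2\lambda\leq\kappa/2$,
\[
\int_{s_*}^Te^{2\lambda t}V\dd t\leq\int_0^\infty e^{-\kappa h}[\Delta_h]^2\dd h\leq CI .
\]
Inserting this and \eqref{eq:V} in \eqref{eq:key}, we find $I\leq C+C\lambda I$. We fix $\lambda>0$ with $C\lambda\leq1/2$ and let $T\to\infty$, obtaining $\int_{s_*}^\infty e^{2\lambda t}V\dd t\leq C$. The function $V$ is nonnegative and Lipschitz, so $V(t)^2\leq C\int_t^\infty V\leq Ce^{-2\lambda t}$. By \eqref{eq:V}, $\mathrm{dist}(t)\leq Ce^{-\lambda t/2}$.
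\end{proof}

It remains to check that our three laws are passive. The constants below do not depend on the history or on $X(0)$. We write $\nu:=N-N_*$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $W$ is constant and $B=b+\alpha*N$. Extended by $0$ to negative times, $\alpha$ has derivative $\mu:=\sum_l\mu_lJ_l$, and $\|\alpha(t)\|_\infty\leq Ce^{-\kappa t}$. Hence $\dot B=\mu*N=\mu*\nu$, and (S1) holds. The estimate in (S2) holds with $G(N):=b+(W+\int_0^\infty\alpha)N$.

For real $v\in L^2(\R;L^2(\Omega))$, Plancherel's theorem and \eqref{NI} give
\begin{equation}\label{eq:Q}
Q(v):=\int_\R\langle\mu*v,v\rangle\dd t=-\frac1\pi\int_0^\infty\omega\,\im\langle\hat\alpha(\omega)\hat v(\omega),\hat v(\omega)\rangle\dd\omega\geq0 .
\end{equation}
For real $z\in L^2(\Omega)$ we have $Q(z\mathbf 1_{[0,T]})=\int_0^T\langle\alpha(t)z,z\rangle\dd t$. Letting $T\to\infty$ shows that $G$ is monotone.

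For (S3) let $v:=e^{\lambda t}\nu\mathbf 1_{[0,T]}$. On $[0,T]$ we have
\[
e^{\lambda t}\dot\sigma=e^{\lambda t}W\dot\nu+\mu*v+\big((e^{\lambda\,\cdot}-1)\mu\big)*v+O(e^{(\lambda-\kappa)t}),
\]
where the last term comes from the history. We take the scalar product with $v$ and integrate. Since $W$ is symmetric and positive semidefinite, the first term gives
\[
\Big[\tfrac12e^{2\lambda t}\langle W\nu,\nu\rangle\Big]_0^T-\lambda\int_0^T\langle Wv,v\rangle\dd t\geq-C-C\lambda\int\|v\|^2\dd t .
\]
The second gives $Q(v)\geq0$. The third is at most $C\lambda\int\|v\|^2\dd t$ in absolute value, by Young's inequality and the bound $\int(e^{\lambda t}-1)\dd|\mu_l|\leq C\lambda$. The last is bounded, because $2\lambda\leq\kappa/2$. Thus the law is passive and Theorem \ref{thm:abstract} applies.
\end{proof}

\begin{rem}\label{rem:latency}
Suppose that a scalar kernel satisfies \eqref{NI} and vanishes on $[0,h_0)$ for some $h_0>0$. Then the nonnegative quadratic form $Q$ vanishes on functions supported in an interval shorter than $h_0$. By the Cauchy--Schwarz inequality it vanishes on their finite sums. So $\int_0^T\alpha=Q(\mathbf 1_{[0,T]})=0$ for all $T$, and $\alpha=0$.
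\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:nonlin}]
In case (a) we take $W=0$, $B=\Sigma(X)$ and $G=\Sigma$. In case (b) we take $B=b$ and $G(N)=b+\gamma\|N\|^2N$, which is the gradient of a convex function. Conditions (S1) and (S2), and the positive semidefiniteness of $W(t)$, follow from the formulas
\begin{align*}
X(t)&=e^{-t/\tau}X(0)+\frac1\tau\int_0^te^{-h/\tau}N(t-h)\dd h,\\
W(t)&=e^{-t}W(0)+\gamma\int_0^te^{-h}(N\otimes N)(t-h)\dd h,
\end{align*}
with $\kappa\leq1/\tau$ and $\kappa\leq1$ respectively. After an integration by parts, (S3) follows if we find a bounded Lipschitz function $U\geq0$ such that
\begin{equation}\label{eq:U}
\langle\nu,\dot\sigma\rangle\geq\dot U,\qquad\int_0^Te^{2\lambda t}U\dd t\leq C+C\int_0^Te^{2\lambda t}\|\nu\|^2\dd t .
\end{equation}

In case (a) let $U:=\int_{N_*}^X(\Sigma(X)-\Sigma(y))\dd y$, so that $0\leq U\leq C|X-N_*|^2$. As $\Sigma$ is nondecreasing,
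\[
\nu\dot\sigma=(X-N_*)\dot\sigma+\tau\dot X\dot\sigma\geq(X-N_*)\dot\sigma=\dot U .
\]

In case (b) let $W_*:=\gamma N_*\otimes N_*$, and denote by $(\cdot,\cdot)_2$ and $\|\cdot\|_2$ the scalar product and norm of $L^2(\Omega^2)$. We have
\[
\gamma\,(\nu\otimes N+N\otimes\nu-\nu\otimes\nu)=\gamma N\otimes N-W_*=\dot W+W-W_* .
\]
Since $W$ is symmetric, it follows that
\begin{align*}
\langle\nu,\dot\sigma\rangle
&=\frac12\ddt\langle W\nu,\nu\rangle+\langle\dot WN,\nu\rangle-\frac12\langle\dot W\nu,\nu\rangle\\
&=\frac12\ddt\langle W\nu,\nu\rangle+\frac1{2\gamma}\big(\dot W,\dot W+W-W_*\big)_2\geq\dot U,
\end{align*}
where $U:=\frac12\langle W\nu,\nu\rangle+\frac1{4\gamma}\|W-W_*\|_2^2$.

Both $|X-N_*|$ and $\|W-W_*\|_2$ are at most $Ce^{-\kappa t}+C\int_0^te^{-\kappa h}\|\nu(t-h)\|\dd h$. Young's inequality gives the second part of \eqref{eq:U}, and Theorem \ref{thm:abstract} applies.
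\end{proof}

\section{Periodic solutions}\label{sec:per}

We now prove Theorem \ref{thm:per}. We first compute the response of one population to a periodic threshold. We then show that a long refractory period and weak noise make this response adjustable, and finally we close the loop.

\subsection{The linear equation}

Fix $\omega>0$ and $T:=2\pi/\omega$. Let $\mathcal H$ be the Sobolev space $H^2$ of real $T$-periodic functions. It is an algebra, it embeds in $\mathcal C^1$, and translations are isometries of it. We consider smooth rates $p(\sigma,s)\geq0$, depending smoothly on a parameter $\theta$ in a compact set. For $|\sigma|\leq1$ we assume that $p$ is bounded, that it is bounded below by a positive constant for large $s$, and that its derivatives grow at most polynomially in $s$. Put
\begin{gather*}
S(s):=e^{-\int_0^sp(0,r)\dd r},\qquad P:=-S',\qquad R:=\int_0^\infty S,\qquad q(s):=-\partial_\sigma p(0,s),\\
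\Gamma(\xi):=R\,\big(1-\hat P(\xi)\big),\qquad
\beta(\xi):=\int_0^\infty\!\!\int_0^\infty q(s)P(s+h)\big(1-e^{-i\xi h}\big)\dd h\dd s .
\end{gather*}
Thus $P$ is the density of the interval between discharges when $\sigma=0$, and $R$ is its mean.

\begin{lem}\label{lem:resp}
For small $\sigma\in\mathcal H$, the linear equation with rate $p(\sigma(t),s)$ has a positive classical $T$-periodic solution of mass $1$. Its activity $\mathcal N[\sigma]\in\mathcal H$ depends smoothly on $(\theta,\sigma)$, and $\mathcal N[0]=1/R$. The derivative $\mathcal N'[0]$ is a Fourier multiplier, whose symbol at $\xi\in\omega\Z\setminus\{0\}$ is $-\chi(\xi)$, where $\chi:=\beta/\Gamma$.
\end{lem}

\begin{proof}
Let $S_\sigma(t,s):=\exp(-\int_0^sp(\sigma(t-h),s-h)\dd h)$. For $N\in\mathcal H$, the function $n:=N(t-s)S_\sigma(t,s)$ solves the transport equation, and its mass $M$ satisfies $\dot M=N-\int pn\dd s$. Since $M$ is periodic, the boundary condition and the condition $M=1$ are together equivalent to $\dot M+M=1$, that is, to
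\[
\mathcal L_\sigma N:=N(t)+\int_0^\infty\big(1-p(\sigma(t),s)\big)S_\sigma(t,s)N(t-s)\dd s=1 .
\]
For each $s$, the factor $(1-p)S_\sigma(\cdot,s)\in\mathcal H$ is a smooth function of $(\theta,\sigma)$, and its derivatives decay exponentially in $s$. So $\mathcal L_\sigma$ is a bounded operator on $\mathcal H$ depending smoothly on $(\theta,\sigma)$. The symbol of $\mathcal L_0$ is $1-\hat P+\hat S=(1+i\xi)\hat S$, and it tends to $1$ at infinity. It never vanishes, because $\hat S(0)=R$ and $i\xi\hat S=1-\hat P\neq0$ for $\xi\neq0$. Hence $\mathcal N[\sigma]:=\mathcal L_\sigma^{-1}1$ is well defined, smooth and positive for small $\sigma$.

Differentiate the identity $M=1$ at $\sigma=0$ in the direction $e^{i\xi t}$. The variation of $N$ is $-\chi(\xi)e^{i\xi t}$, with
\[
\chi(\xi)\hat S(\xi)=\frac1R\int_0^\infty\!\!\int_0^\infty q(s)S(s+h)e^{-i\xi h}\dd h\dd s .
\]
Multiplying by $i\xi R$ and integrating by parts in $h$ gives $\chi\Gamma=\beta$.
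\end{proof}

\subsection{The limit of weak noise}

For $\theta=(\theta_1,\theta_2)\in\R\times(0,\infty)$ put $\Gamma_\theta(\xi):=i\theta_1\xi+\theta_2\xi^2$. We will use two families of limiting responses, one for each part of Theorem \ref{thm:per}:
\begin{equation}\label{eq:chi}
\text{(i)}\quad\chi_\theta(\xi):=\frac{i\xi}{\Gamma_\theta(\xi)}=\frac1{\theta_1-i\theta_2\xi},
\qquad\qquad
\text{(ii)}\quad\chi_\theta(\xi):=\frac{1-\hat q_0(-\xi)}{\Gamma_\theta(\xi)} .
\end{equation}
In (ii), $q_0$ is a given smooth probability density with compact support in $(0,\infty)$.

\begin{lem}\label{lem:family}
Let $\theta$ range over a compact subset of $\R\times(0,\infty)$. In both cases of \eqref{eq:chi} there are, for all large integers $k$, rates $p^k_\theta$ as in Lemma \ref{lem:resp} whose responses satisfy
\[
\chi^k_\theta(\xi)\to\chi_\theta(\xi)\quad\text{as }k\to\infty,\quad\text{uniformly in $\theta$ and }\xi\in\omega\Z\setminus\{0\}.
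\]
In case (i), $p^k_\theta(\sigma,s)=f(s-\sigma)$ with $f$ smooth and satisfying \eqref{f1}, \eqref{f2}. In case (ii), $p^k_\theta$ is smooth, bounded, Lipschitz, nondecreasing in $s$ and nonincreasing in $\sigma$.
\end{lem}

\begin{proof}
Fix a smooth function $g$, bounded with all its derivatives, such that $g=0$ on $(-\infty,0]$ and $g'>0$ on $(0,\infty)$. Let $Y$ be a random variable with $\mathbb P(Y>y)=S_Y(y):=\exp(-\int_0^yg)$, and let $m$ be its mean. After rescaling $g$ we may assume that $Y$ has variance $2$. Since $Y$ has a density, $\psi(\zeta):=\mathbb Ee^{-i\zeta(Y-m)}$ satisfies
\[
\psi(\zeta)=1-\zeta^2+o(\zeta^2)\ \text{ as }\zeta\to0,\qquad1-|\psi(\zeta)|\geq\min\{\zeta^2,1\}/C .
\]
Define
\[
R:=kT+\frac{\theta_1}{kT},\qquad\eta:=\sqrt{\frac{\theta_2}{kT}},\qquad f(y):=\frac1\eta\,g\Big(\frac{y-R}\eta+m\Big).
\]
For large $k$, the interval between discharges for the rate $f$ is distributed as $R+\eta(Y-m)$. For $\xi\in\omega\Z$ we have $e^{-i\xi kT}=1$, so $\hat P(\xi)=e^{-i\xi\theta_1/(kT)}\psi(\eta\xi)$. Hence, uniformly in $\theta$,
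\begin{equation}\label{eq:Gamma}
\Gamma(\xi)\to\Gamma_\theta(\xi)\ \text{ for each }\xi\in\omega\Z,\qquad
|\Gamma(\xi)|\geq\min\{\xi^2,k\}/C\ \text{ for all }\xi .
\end{equation}

In case (i) take $p(\sigma,s)=f(s-\sigma)$. Then $q=f'$ and $\beta(\xi)=i\xi\,\ell(\eta\xi)$, where
\[
\ell(\zeta):=\int_0^\infty\!\!\int_0^\infty g'(y)S_Y(y+h)e^{-i\zeta h}\dd h\dd y .
\]
The function $\ell$ is continuous, $|\ell|\leq\ell(0)=\int gS_Y=1$, and $|\zeta\ell(\zeta)|\leq2\|g\|_\infty$. Thus $\beta(\xi)\to i\xi$ for each $\xi$, and $|\beta(\xi)|\leq C\min\{|\xi|,\sqrt k\}$. By \eqref{eq:Gamma}, $\chi^k_\theta(\xi)\to\chi_\theta(\xi)$ for each $\xi\in\omega\Z\setminus\{0\}$, and $|\chi^k_\theta(\xi)|\leq C(|\xi|^{-1}+k^{-1/2})$. This bound makes the convergence uniform in $\xi$.

In case (ii) take
\[
p(\sigma,s):=f(s)+\epsilon\int_{-\infty}^{s-\sigma/\epsilon}q_0 ,
\]
so that $q=q_0$ for every $\epsilon>0$. Fix $k$ so large that $f$ vanishes up to the end of the support of $q_0$, and let $\epsilon\to0$. Then $P$ and $S$ converge in $L^1$, uniformly in $\theta$, to those of the rate $f$. So $\Gamma$ converges uniformly in $\xi$ to the function in \eqref{eq:Gamma}, and $\beta$ converges uniformly to $1-\hat P(\xi)\hat q_0(-\xi)$. We can thus choose $\epsilon=\epsilon_k$ so that $\chi^k_\theta$ is within $1/k$ of $(1-\hat P(\xi)\hat q_0(-\xi))/\Gamma(\xi)$ on $\omega\Z\setminus\{0\}$. The numerator is bounded by $2$, and $\hat P(\xi)\to1$ as $k\to\infty$ for each $\xi\in\omega\Z$. We conclude from \eqref{eq:Gamma} as before.
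\end{proof}

\subsection{Periodic solutions for the nonlinear equation}

For $\Theta=(\theta^1,\dots,\theta^d)\in(\R\times(0,\infty))^d$, and in either case of \eqref{eq:chi}, define
\[
\mathcal M_\Theta(\xi):=\mathrm{Id}+\operatorname{diag}\big(\chi_{\theta^1}(\xi),\dots,\chi_{\theta^d}(\xi)\big)\hat A(\xi).
\]
Since $\hat A$ is bounded, $\mathcal M_\Theta(\xi)\to\mathrm{Id}$ as $\xi\to\infty$, locally uniformly in $\Theta$.

\begin{prp}\label{prp:bif}
Suppose that $\mathcal M_{\Theta_0}(\omega)z=0$ for a vector $z$ with no zero component, and that $\mathcal M_{\Theta_0}(j\omega)$ is invertible for all integers $j\geq2$. Then there are $k$, $\Theta$ and $b$ such that the network with rates $p^k_{\theta^1},\dots,p^k_{\theta^d}$ and law \eqref{eq:synA} has a classical $T$-periodic solution with nonconstant activity.
\end{prp}

\begin{proof}
Let $\mathcal U$ be a small closed ball around $\Theta_0=(\theta^1_0,\dots,\theta^d_0)$. Define $\mathcal M^k_\Theta$ like $\mathcal M_\Theta$, with $\chi^k$ in place of $\chi$. By Lemma \ref{lem:family}, the matrices $\mathcal M^k_\Theta(j\omega)$ have uniformly bounded inverses for $j\geq2$, $\Theta\in\mathcal U$ and $k$ large.

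Let $\mathcal N$ act on $\mathcal H^d$ componentwise, with rate $p^k_{\theta^l}$ in the $l$-th component, and let $\Pi$ be the operator which subtracts the time average. It is enough to find a small nonzero $\nu\in\mathcal H^d$ such that
\begin{equation}\label{eq:loop}
\nu=\Pi\,\mathcal N[A*\nu].
\end{equation}
Indeed $N:=\mathcal N[A*\nu]$ then equals $\bar N+\nu$ for a constant vector $\bar N$, and $\sigma:=A*\nu$ satisfies \eqref{eq:synA} with $b=-\hat A(0)\bar N$.

We look for $\nu=\epsilon\,(\re(ze^{i\omega t})+v)$, with $v$ in the subspace $\mathcal V\subset\mathcal H^d$ of functions having no Fourier modes $0,\pm\omega$. As $\Pi\mathcal N[0]=0$, the map
\[
\mathcal F(\epsilon,\Theta,v):=\epsilon^{-1}\big(\nu-\Pi\,\mathcal N[A*\nu]\big)
\]
extends smoothly to $\epsilon=0$. Its value there is the multiplier $\mathcal M^k_\Theta$ applied to $\re(ze^{i\omega t})+v$, and this multiplier is invertible on $\mathcal V$. By the implicit function theorem, for small $\epsilon$ and all $\Theta\in\mathcal U$ the component of $\mathcal F$ in $\mathcal V$ vanishes at some $v=v(\epsilon,\Theta)$, which is continuous and satisfies $v(0,\Theta)=0$.

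Since $\mathcal F$ has mean zero, what remains of it has the form $\re(\mathcal G^k_\epsilon(\Theta)e^{i\omega t})$, with $\mathcal G^k_\epsilon\colon\mathcal U\to\mathbb C^d$ continuous. Letting first $\epsilon\to0$ and then $k\to\infty$, this map converges uniformly to $\mathcal G(\Theta):=\mathcal M_\Theta(\omega)z$. Because $\mathcal G(\Theta_0)=0$, its components are
\[
\mathcal G_l(\Theta)=z_l\Big(1-\frac{\Gamma_{\theta^l_0}(\omega)}{\Gamma_{\theta^l}(\omega)}\Big),\qquad l=1,\dots,d .
\]
The map $\theta\mapsto\Gamma_\theta(\omega)$ is a homeomorphism onto the open right half-plane, and $z_l\neq0$. So $\mathcal G$ is a homeomorphism of $\mathcal U$ onto a neighbourhood of $0$. By Brouwer's theorem, every continuous map sufficiently close to $\mathcal G$ has a zero in $\mathcal U$. Taking $k$ large and then $\epsilon>0$ small, we obtain a solution of \eqref{eq:loop}. It is nonzero, since its first harmonic is $\epsilon\re(ze^{i\omega t})$.
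\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
(i) We use case (i) of \eqref{eq:chi}. The equation $\mathcal M_\Theta(\omega)z=0$ then reads
\begin{equation}\label{eq:res}
(\hat A(\omega)z)_l=(-\theta^l_1+i\theta^l_2\omega)\,z_l\qquad\text{for all }l .
\end{equation}
Call a nonempty set $I\subset\{1,\dots,d\}$ \emph{resonant} if the matrix $\mathcal M_\Theta(\xi)$ of the subnetwork $I$ is singular for some $\Theta$ and some $\xi>0$.

A resonant set exists. If $\hat A(\omega)$ is symmetric, its entrywise imaginary part is a real symmetric matrix, and by hypothesis it has a real eigenvector $z$ with a positive eigenvalue. If $\hat A(\omega)$ is normal, it has an eigenvector $z$ whose eigenvalue has positive imaginary part. In both cases $\im\big((\hat A(\omega)z)_l/z_l\big)>0$ for all $l$ in the support of $z$. By \eqref{eq:res}, this support is resonant.

Let $I$ be a minimal resonant set, with a singular matrix $\mathcal M_{\Theta_0}(\xi)$. Only finitely many of the matrices $\mathcal M_{\Theta_0}(j\xi)$, $j\geq1$, are singular. We redefine $\omega$ as the largest multiple of $\xi$ at which this happens. A nonzero vector in the kernel of $\mathcal M_{\Theta_0}(\omega)$ has no zero component, since otherwise its support would be a smaller resonant set. Proposition \ref{prp:bif} therefore gives a periodic solution for the subnetwork $I$. We give the other populations the rate $f\equiv1$ and the density $e^{-s}$. Their activity is constant, and its contribution to the thresholds is absorbed in $b$.

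(ii) If $\hat A$ were real everywhere, $A$ would be an even measure supported on $[0,\infty)$, hence a multiple of $\delta_0$. So there is $\xi>0$ with $\re\hat A(\xi)<|\hat A(\xi)|$. Concentrating $q_0$ near a suitable point, we can make $\hat q_0(-\xi)\hat A(\xi)$ as close to $|\hat A(\xi)|$ as we wish. Then $-(1-\hat q_0(-\xi))\hat A(\xi)$ has positive real part, so it equals $\Gamma_{\theta_0}(\xi)$ for some $\theta_0\in\R\times(0,\infty)$. In case (ii) of \eqref{eq:chi} this means that $\mathcal M_{\theta_0}(\xi)=0$. We take for $\omega$ the largest multiple of $\xi$ at which $\mathcal M_{\theta_0}$ vanishes, and apply Proposition \ref{prp:bif} with $z=1$.
\end{proof}

\end{document}
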